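\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}_Z}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\begin{center}
{\bf{\Large A Single Equation for the Interior of a Uniformly Rotating
Stationary Axisymmetric Perfect Fluid}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For an arbitrary equation of state we reduce Einstein's equations inside a
uniformly rotating stationary axisymmetric perfect fluid to one partial
differential equation for one real function. The equation is elliptic, of
fourth order, and follows from a Lagrangian which depends only on the equation
of state. Each nondegenerate solution gives the metric, the pressure and the
energy density by differentiation and one quadrature. The reduction is local.
For an analytic equation of state it covers, on a dense open set, every
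solution with a regular axis, except for solutions which depend on one
variable and obey ordinary differential equations. The order four cannot be
lowered.

PACS number(s): 04.20.Jb, 04.20.-q
\end{abstract}

\section{Introduction}

Stationary axisymmetric vacuum fields are governed by Ernst's complex equation
\cite{ernst}, or by Cosgrove's real fourth order equation \cite{cosgrove}.
Both use the determinant function $F$ of the two Killing vectors as a harmonic
coordinate, and so does the reduction for dust \cite{winicour}. Pressure
destroys this property, and few rotating interiors are known
\cite{exact,perjes}. For a uniformly rotating fluid Kyriakopoulos \cite{kyr}
obtained four equations for four unknowns, from which the pressure $p$ and the
energy density $\mu$ are absent. Bonanos and Sklavenites \cite{bs} obtained
two second order equations for two unknowns, and Neugebauer and Herlt
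\cite{nh} interpreted the field equations as a minimal surface problem. Recent
master equations \cite{kim} assume a separable metric. As far as we know, two
is the smallest number of unknowns reached for a general equation of state
without an ansatz.

In this work the number will be lowered to one. We shall solve all the field
equations except one identically, in terms of a free function $w(x,y)$. The
remaining equation is Eq.~(\ref{master}) below, and the precise result is
stated at the end of Section 4. The Lagrangian of this equation is built from
a system of ordinary differential equations which involves the equation of
state but not the particular solution. We do not have it in closed form for
every equation of state. We give it as a convergent series in the analytic
case, and through elementary functions when $\mu+3p=0$.

The method combines the minimal surfaces of \cite{nh} with an idea from
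differential geometry. In Minkowski space the surfaces of zero mean curvature
are related to the fourth order equation of Laguerre minimal surfaces
\cite{mn,palmer}. In that space and in some other simple Lorentzian spaces,
marginally trapped surfaces have been expressed through one free function by
means of the contact structure of null geodesics \cite{palmer,ag}. We carry
this idea over to the curved potential space of the fluid, and we determine
when the construction is nondegenerate.

\section{The Field Equations}

We take $8\pi G=1$, with unit speed of light, and all functions are smooth. In
comoving coordinates the line element is \cite{exact,kyr}
\begin{equation}
ds^2=T^{-1}\{e^{2K}(d\rho^2+dz^2)+F^2d\varphi^2\}-T(dt+A\,d\varphi)^2 ,
\label{metric}
\end{equation}
where $T>0$, $F>0$, $K$ and $A$ depend on $\rho$ and $z$. The conservation law
reads $2T\,dp+(\mu+p)\,dT=0$. Hence, wherever $dT\neq0$, there is locally a
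function $a(T)$ such that
\begin{equation}
p=\tfrac12Ta(T),\qquad \mu+3p=-T^2a'(T). \label{eos}
\end{equation}
From now on we fix an arbitrary function $a$ on an interval and assume
(\ref{eos}). Every barotropic equation of state with $\mu+p\ne0$, including
constant density, determines such a function once the scale of $t$ is chosen.
The vacuum is $a=0$, and a cosmological constant $\Lambda$ is $a=-2\Lambda/T$.

Put $\xi=\rho+iz$, $\eta=\rho-iz$, $*d\rho=dz$ and $*dz=-d\rho$. The twist
potential $\psi$ and the Ernst potential $E$ are defined by
\begin{equation}
dA=FT^{-2}*d\psi,\qquad E=T+i\psi . \label{twist}
\end{equation}
Subscripts denote derivatives, and $\bar E_\xi$ means $\partial_\xi\bar E$.
With (\ref{eos}), Einstein's equations as written in \cite{kyr} are
\begin{align}
&F_{\xi\eta}=\tfrac14aFe^{2K},\label{e1}\\
&E_{\xi\eta}+\frac{F_\xi E_\eta+F_\eta E_\xi}{2F}-\frac{E_\xi E_\eta}{T}
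 =-\tfrac14T^2a'e^{2K},\label{e2}\\
&F_{\xi\xi}-2F_\xi K_\xi+\frac{F}{2T^2}E_\xi\bar E_\xi=0,\label{e3}\\
&2K_{\xi\eta}+\frac{E_\xi\bar E_\eta+E_\eta\bar E_\xi}{4T^2}=\tfrac14ae^{2K}.
\label{e4}
\end{align}
The imaginary part of (\ref{e2}) is the integrability condition of
(\ref{twist}) for $A$.

We work where $dF\neq0$. Eqs.~(\ref{e1}) and (\ref{e2}) give respectively
\begin{align*}
(F_{\xi\xi}-2F_\xi K_\xi)_\eta
 &=\tfrac14e^{2K}(aF_\xi+Fa'T_\xi)-2F_\xi K_{\xi\eta},\\
\Big(\frac{F}{2T^2}E_\xi\bar E_\xi\Big)_\eta
 &=-\tfrac14e^{2K}Fa'T_\xi
   -F_\xi\frac{E_\xi\bar E_\eta+E_\eta\bar E_\xi}{4T^2}.
\end{align*}
Adding these we see that (\ref{e4}) follows from (\ref{e1})--(\ref{e3}). We
replace $K$ by a new variable $v$ and introduce two abbreviations,
\begin{equation}
e^{v}=4e^{-2K}F_\xi F_\eta,\qquad \kappa=a(T)Fe^{-v},\qquad c=\frac{F}{2T^2}.
\label{defv}
\end{equation}
Here $\kappa$ is regarded as a function of $F$, $v$ and $T$. The field
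equations are then equivalent to
\begin{align}
&F_{\xi\eta}-\kappa F_\xi F_\eta=0,\label{s1}\\
&E_{\xi\eta}+\frac{F_\xi E_\eta+F_\eta E_\xi}{2F}-\frac{E_\xi E_\eta}{T}
 +\frac{T^2\kappa_T}{F}F_\xi F_\eta=0,\label{s2}\\
&F_\xi v_\xi-\kappa F_\xi^2+cE_\xi\bar E_\xi=0,\label{s3}
\end{align}
and the line element becomes
\begin{equation}
ds^2=T^{-1}\{e^{-v}[dF^2+(*dF)^2]+F^2d\varphi^2\}-T(dt+A\,d\varphi)^2 .
\label{metric2}
\end{equation}

We shall need the minimal surface interpretation \cite{nh} in the following
form. Let $M$ be the space of the variables $X=(F,v,T,\psi)$, with the
Lorentzian metric
\begin{equation}
G=dF\,dv-\kappa\,dF^2+c\,|dE|^2 . \label{G}
\end{equation}
Eq.~(\ref{s3}) is the conformality condition $G(X_\xi,X_\xi)=0$.
Eqs.~(\ref{s1}) and (\ref{s2}) are the Euler--Lagrange equations of
$G(X_\xi,X_\eta)$ for $v$ and $\bar E$. For a conformal spacelike immersion
they say that the mean curvature vector $H$, the trace of the second
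fundamental form, is orthogonal to $\partial_v$, $\partial_T$ and
$\partial_\psi$. It is then a multiple of $\partial_v$. But $H$ is normal and
$G(\partial_v,X_\xi)=F_\xi/2\neq0$, so they are equivalent to $H=0$. The only
Christoffel symbol of $G$ with upper index $F$ is $\Gamma^F_{FF}=-\kappa$.
Therefore on any spacelike surface, with the induced metric,
\begin{equation}
dF(H)=\Delta F-\kappa|dF|^2 . \label{HF}
\end{equation}

\section{The System in Terms of Differential Forms}

Let $N$ be the six-dimensional space obtained by adding a complex variable $P$
to $M$. Consider on it the ordinary differential equations
\begin{equation}
\frac{dE}{dF}=P,\qquad \frac{dv}{dF}=\kappa-c|P|^2,\qquad \frac{dP}{dF}=f,
\label{ode}
\end{equation}
where
\begin{equation}
f=\frac{P^2}{T}-\Big(\kappa+\frac1F\Big)P-\frac{T^2\kappa_T}{F}.
\end{equation}
These are what (\ref{s2}) and (\ref{s3}) become, given (\ref{s1}), when $E$
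and $v$ are functions of $F$ alone. Let $Z$ be the corresponding vector field,
with $ZF=1$, and let $\Lie$ be its Lie derivative. We put $m=P/T-1/(2F)$ and
define
\begin{equation}
\begin{aligned}
\eps&=dE-P\,dF,\\
\alpha&=dv-\kappa\,dF+c\,(P\,d\bar E+\bar P\,dE-|P|^2dF),\\
\omega&=dP-f\,dF-m\eps,\\
\Omega&=\tfrac i2\,c\,\eps\wedge\bar\eps .
\end{aligned}\label{forms}
\end{equation}
All four forms are annihilated by $Z$. Expanding the products one finds
\begin{equation}
G=dF\,\alpha+c\,|\eps|^2 . \label{split}
\end{equation}

Differentiation of $\alpha$ gives
\[
d\alpha=dF\wedge d\kappa+dc\wedge(P\bar\eps+\bar P\eps+|P|^2dF)
 +c\,(dP\wedge\bar\eps+d\bar P\wedge\eps).
\]
In this expression we use $\kappa_v=-\kappa$, $dc=c\,(dF/F-2\,dT/T)$ and
\begin{equation}
\begin{aligned}
dT&=(ZT)\,dF+\tfrac12(\eps+\bar\eps),\\
dv&=(Zv)\,dF+\alpha-c\,(P\bar\eps+\bar P\eps),\\
dP&=f\,dF+\omega+m\eps .
\end{aligned}\label{coframe}
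\end{equation}
The coefficient of $dF\wedge\bar\eps$ is
$c\,(f-P^2/T+\kappa P+P/F+T^2\kappa_T/F)$, which is zero. The coefficient of
$\eps\wedge\bar\eps$ is $c\,(m-\bar m-(P-\bar P)/T)$, which is also zero. What
remains is
\begin{equation}
d\alpha=\kappa\,\alpha\wedge dF+c\,(\omega\wedge\bar\eps+\bar\omega\wedge\eps).
\label{dalpha}
\end{equation}
From this and the definitions we get
\begin{equation}
\Lie\alpha=-\kappa\alpha,\qquad \Lie\eps=\omega+m\eps,\qquad
Zc=-(m+\bar m)c, \label{lie}
\end{equation}
and hence
\begin{equation}
\Lie\Omega=-\mathrm{Im}\,(c\,\omega\wedge\bar\eps). \label{lieO}
\end{equation}

We also need the second derivative of $\Omega$. Since
$\Lie(dP-f\,dF)=df-(Zf)\,dF$ and $f_P=2m-\kappa$, Eqs.~(\ref{coframe}) give
\[
\Lie\omega\equiv(m-\kappa)\,\omega-R\,\eps \pmod{\alpha,\bar\eps},
\qquad
-R=m(m-\kappa)+\tfrac12f_T-c\bar Pf_v-Zm .
\]
Inserting
\begin{gather*}
f_T=-\frac{P^2}{T^2}-\kappa_TP-\frac{(T^2\kappa_T)_T}{F},\qquad
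f_v=\kappa P+\frac{T^2\kappa_T}{F},\\
Zm=\frac fT-\frac{P(P+\bar P)}{2T^2}+\frac1{2F^2},
\end{gather*}
we find that $R$ is the real function
\begin{equation}
R=\frac1{4F^2}-\frac{\kappa-T^2\kappa_{TT}}{2F}+\kappa_T\,\mathrm{Re}\,P
 -\frac{(1-\kappa F)|P|^2}{2T^2}. \label{R}
\end{equation}
Together with (\ref{lie}) this yields
\begin{equation}
\Lie(c\,\omega\wedge\bar\eps)\equiv
c\,(\omega\wedge\bar\omega-\kappa\,\omega\wedge\bar\eps-R\,\eps\wedge\bar\eps)
\pmod\alpha . \label{lie2}
\end{equation}

Now take a surface in $N$ on which $\alpha=0$ and $\Omega\neq0$. On it we can
write
\begin{equation}
\omega=s\,\eps+\sigma\,\bar\eps . \label{ssigma}
\end{equation}
Eq.~(\ref{dalpha}) shows that $s$ is real. By (\ref{lieO}) and (\ref{lie2}),
the restrictions to the surface satisfy
\begin{equation}
\Lie\Omega=2s\,\Omega,\qquad
\Lie^2\Omega=2\,(s^2-\kappa s-|\sigma|^2-R)\,\Omega . \label{ray}
\end{equation}

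It remains to relate such surfaces to the field equations. Given functions
$F$, $v$, $E$ of $\rho$, $z$ with $dF\neq0$, put
\begin{equation}
P=E_\xi/F_\xi,\qquad Q=E_\eta/F_\eta . \label{PQ}
\end{equation}
Then $\eps=(Q-P)F_\eta\,d\eta$. If $P=Q$ on an open set for a solution, then
$E$ is locally a function of $F$. By (\ref{s3}) so is $v$, and the solution is
given by (\ref{ode}). Where $P\neq Q$ we obtain a surface in $N$ with
$\Omega\neq0$ and $*\eps=i\eps$.

Conversely, on any surface in $N$ with $\Omega\neq0$ the relation
$*\eps=i\eps$ defines an oriented conformal structure. In isothermal
coordinates for it $\eps$ is a multiple of $d\eta$, so that $E_\xi=PF_\xi$.
Substitution of $P=E_\xi/F_\xi$ in (\ref{forms}) shows that
\begin{align*}
F_\xi\,\alpha(\partial_\xi)&=\text{left side of (\ref{s3})},\\
F_\xi\,\omega(\partial_\eta)&=\text{left side of (\ref{s2})}
 -P\,(F_{\xi\eta}-\kappa F_\xi F_\eta).
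\end{align*}
Also $\omega(\partial_\eta)=s\,\eps(\partial_\eta)$. Thus the solutions of
(\ref{s1})--(\ref{s3}) with $dF\neq0$ and $P\neq Q$ are exactly the surfaces
in $N$ on which $dF\neq0$, $\Omega\neq0$ and
\begin{equation}
\alpha=0,\qquad s=0,\qquad d*dF=\kappa\,dF\wedge*dF . \label{three}
\end{equation}

\section{The Single Equation}

We shall now solve the first two of Eqs.~(\ref{three}) identically. Let
$w(x,y)$ be any real function, with $x$ in the interval on which $a$ is
defined. We write $w_i$, $w_{ij}$ for its derivatives and
$\nabla^2w=w_{xx}+w_{yy}$. Take the solution of (\ref{ode}) with the initial
values
\begin{equation}
E=x+iy,\qquad v=w,\qquad P=-x^2(w_x+iw_y)\qquad\text{at }F=1 . \label{init}
\end{equation}
Its components $E$, $v$, $P$ are fixed functions of $(F,x,y,w,w_x,w_y)$,
determined by $a$ alone. Let $D_1$, $D_2$ be the total derivatives with
respect to $x$, $y$ at constant $F$, and define
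\begin{equation}
J=FT^{-2}\,(D_1T\,D_2\psi-D_2T\,D_1\psi). \label{J}
\end{equation}
This is a fixed function of $F$ and of the 2-jet $(x,y,w,w_i,w_{ij})$.

For a given $w$ these curves sweep out a three-dimensional set in $N$,
parametrized by $(F,x,y)$, with $\partial_F=Z$. The form $\alpha$ vanishes on
the initial surface by (\ref{init}). Since $\alpha(Z)=0$ and
$\Lie\alpha=-\kappa\alpha$, it vanishes on the whole set. On this set we also
have
\begin{equation}
\eps=D_1E\,dx+D_2E\,dy,\qquad
\Lie^n\Omega=\tfrac12\,(\partial_F^nJ)\,dx\wedge dy\quad(n\ge0).
\label{pull}
\end{equation}
No $dF$ occurs here, so these formulas hold on every section $F=F(x,y)$.
Where $J\neq0$, Eqs.~(\ref{ray}) become
\begin{equation}
J_F=2sJ,\qquad J_{FF}=2\,(s^2-\kappa s-|\sigma|^2-R)\,J . \label{JF}
\end{equation}
At $F=1$ we have $\eps=dx+i\,dy$ and $\omega=dP-m\eps$. Therefore
\begin{equation}
\begin{gathered}
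J=x^{-2},\qquad s=\tfrac12(1-x^2\nabla^2w),\\
\sigma=-x(w_x+iw_y)-\tfrac12x^2(w_{xx}-w_{yy}+2iw_{xy})
\qquad\text{at }F=1 .
\end{gathered}\label{atone}
\end{equation}

Let $\cU_0$ be the set of 2-jets for which $x^2\nabla^2w=1$ and
$|\sigma|^2+R\neq0$ at $F=1$. On it $F=1$ is a simple root of
\begin{equation}
J_F=0 . \label{root}
\end{equation}
By the implicit function theorem there is an open neighbourhood $\cU$ of
$\cU_0$ on which (\ref{root}) has a smooth, locally unique root
\[
F=\cF(x,y,w,w_i,w_{ij}),
\]
equal to $1$ on $\cU_0$, with $J>0$ and $J_{FF}\neq0$. For every $w$ with
2-jet in $\cU$, the section $F=\cF$ is then a surface with $\Omega\neq0$,
$\alpha=0$ and $s=0$.

Only the last of Eqs.~(\ref{three}) is left. Put
\[
g_{ij}=\mathrm{Re}\,(D_iE\,D_j\bar E)\big|_{F=\cF},\qquad
\gamma^{ij}=\sqrt{\det g}\;g^{ij}.
\]
Then it reads
\begin{equation}
\boxed{\;\partial_i\big(\gamma^{ij}\partial_j\cF\big)
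 -\kappa\,\gamma^{ij}\,\partial_i\cF\,\partial_j\cF=0\;} \label{master}
\end{equation}
where $\kappa$ is evaluated at $F=\cF$ and $\partial_i$ acts on the composite
functions of $x$, $y$. Since $\cF$, $\gamma^{ij}$ and $\kappa$ are fixed
functions of the 2-jet, this is one quasilinear equation of fourth order for
$w$ alone. On $\cU_0$ we have $\gamma^{ij}=\delta^{ij}$, and
$J_F=x^{-2}-\nabla^2w$ at $F=1$. The fourth order terms are therefore
$\nabla^2\nabla^2w/J_{FF}$ there. After shrinking $\cU$ the equation is
elliptic throughout $\cU$.

By Section 3, a solution of (\ref{master}) gives a solution of the field
equations wherever $d\cF\neq0$. This condition is needed. For instance the
solutions of $x^2\nabla^2w=1$ have $\cF\equiv1$ and give no metric.

For the converse, take a solution of the field equations and a point at which
\begin{equation}
dF\neq0,\qquad P\neq Q,\qquad |\sigma|^2+R\neq0 . \label{cond}
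\end{equation}
Here $\sigma$ is defined by (\ref{ssigma}), that is
\begin{equation}
\sigma=\frac{P_\xi-fF_\xi}{(\bar Q-\bar P)F_\xi}. \label{sigma}
\end{equation}
The rescaling $\varphi\to\varphi/\lambda$ multiplies $F$ and $A$ by $\lambda$,
leaves $E$ unchanged and divides $|\sigma|^2+R$ by $\lambda^2$. So we may
assume that $F=1$ at the point.

We move the nearby points of the corresponding surface in $N$ along $Z$ to the
level $F=1$, and call the resulting values of $E$ and $v$ respectively $x+iy$
and $w$. At the chosen point $dx+i\,dy=\eps$. Hence $x$, $y$ are local
coordinates and $w$ is a function of them. The flow preserves the equation
$\alpha=0$, and at $F=1$ this equation says that $P=-x^2(w_x+iw_y)$. The given
surface is therefore a section $F=F(x,y)$ of the set constructed from $w$.

On this section $s=0$, so $F(x,y)$ is a root of (\ref{root}). By (\ref{atone})
and (\ref{cond}) the 2-jet of $w$ at the chosen point lies in $\cU_0$, and the
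uniqueness of the root gives $F=\cF$ nearby. The last of Eqs.~(\ref{three}) is
then (\ref{master}).

Finally we show that (\ref{master}) is the Euler--Lagrange equation of
\begin{equation}
L(x,y,w,w_i,w_{ij})=J\big|_{F=\cF}. \label{L}
\end{equation}
By (\ref{split}), every section with $J>0$ projects to a spacelike surface in
$M$, with induced metric $c|\eps|^2$ and area element
$\Omega=\frac12J\,dx\wedge dy$. The same equation gives
\[
G(Z,V)=\tfrac12\alpha(V)
\]
for every vector $V$. So $Z$ projects to a null normal of the surface.

If we vary the section $F=\cF$ with $w$ fixed, the area is stationary, because
$J_F=0$. The first variation formula then gives $G(H,Z)=0$. In a Lorentzian
plane the only vectors orthogonal to a null vector are its multiples, and so
$H=dF(H)\,Z$. By (\ref{HF}), $dF(H)\,\Omega$ equals the left side of
(\ref{master}) times $dx\wedge dy$.

Now let $w$ undergo a variation $\delta w$ of compact support, and let $V$ be
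the induced variation of the section. The variation of the initial point
(\ref{init}) has $\alpha$-component $\delta w$. Since
$\Lie\alpha=-\kappa\alpha$ and $\alpha(Z)=0$, we get
\[
\alpha(V)=\exp\Big(-\int_1^{\cF}\kappa\,dF\Big)\,\delta w ,
\]
with the integral taken along the solution of (\ref{ode}). Consequently
\begin{equation}
\delta\int L\,dx\,dy=-2\int G(H,V)\,\Omega=-\int\alpha(V)\,dF(H)\,\Omega .
\end{equation}
The Euler--Lagrange expression of $L$ is thus the left side of (\ref{master})
times a factor which never vanishes. We have proved the following result.

\medskip\noindent
{\it Let $a(T)$ be any smooth function. Then Eq.~(\ref{master}) is a fourth
order elliptic equation on $\cU$, equivalent to the Euler--Lagrange equation
of (\ref{L}).

If $w$ solves it and $d\cF\neq0$, evaluate $F$, $E$ and $v$ at $F=\cF$, define
$*$ by $*\eps=i\eps$, and integrate (\ref{twist}) for $A$. Then
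(\ref{metric2}) satisfies Einstein's equations for a uniformly rotating
perfect fluid with $p$ and $\mu$ given by (\ref{eos}).

Conversely, near every point at which (\ref{cond}) holds, every solution of
Einstein's equations with this equation of state is obtained in this way,
after a constant rescaling of $\varphi$.}

\section{The Solutions Which Are Obtained}

We shall show that the conditions (\ref{cond}) exclude very little. The last
of them holds whenever $R>0$, an inequality which involves only first
derivatives of $F$ and $E$.

Suppose that the solution has a regular point on the rotation axis, with $T$
in the interval on which $a$ is defined. As we approach this point $F\to0$ and
$T$ has a positive limit. By elementary flatness $e^v\to1$. The forms $dT$ and
$d\psi$ are smooth on the spacetime, and therefore $P$ is bounded. Since
$\kappa$, $\kappa_T$ and $\kappa_{TT}$ are $O(F)$, Eq.~(\ref{R}) gives
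\begin{equation}
R=\frac1{4F^2}+O(1).
\end{equation}
So the first and third conditions of (\ref{cond}) hold automatically near the
axis, for every equation of state.

Let $a$ now be analytic. Eqs.~(\ref{e1}), (\ref{e2}) and (\ref{e4}) form an
analytic elliptic system for $F$, $T$, $\psi$ and $K$. Smooth solutions of
such systems are analytic \cite{morrey}. By (\ref{PQ}), (\ref{R}) and
(\ref{sigma}), each of $F_\xi$, $P-Q$ and $|\sigma|^2+R$ is locally a quotient
of analytic functions. On a connected region each of them is therefore either
identically zero or nonzero on a dense open set. This gives the following
statement.

\medskip\noindent
{\it For analytic $a$, consider a solution on a connected region which reaches
a regular point of the axis. Either it is locally one of the solutions
(\ref{ode}) depending on one variable, or it is given by a solution of
(\ref{master}) near every point of a dense open subset.}

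\medskip
Without an axis the exceptions are still few, and analyticity is not needed to
see this. The isometry $z\to-z$, $t\to-t$, with $E$ kept fixed, interchanges
$P$ and $Q$. It gives a second pair $\tilde\sigma$, $\tilde R$, which may be
used in (\ref{cond}) instead of $\sigma$, $R$. Suppose that $dF\neq0$ and
$P\neq Q$ on an open set, and that on this set
\begin{equation}
|\sigma|^2+R=0,\qquad|\tilde\sigma|^2+\tilde R=0 . \label{deg}
\end{equation}
Near every point of a dense open subset, each of $\sigma$ and $\tilde\sigma$
is either identically zero or nowhere zero. Put
$Y=(F,v,E,P,Q,\sigma,\tilde\sigma)$. We have
\[
dF=\frac{\eps}{Q-P}+\frac{\bar\eps}{\bar Q-\bar P},\qquad dE=P\,dF+\eps,
\qquad\alpha=0,\qquad\omega=\sigma\bar\eps ,
\]
together with the analogue of the last equation for $Q$. These relations
express $dF$, $dE$, $dv$, $dP$ and $dQ$ as combinations of $\eps$ and
$\bar\eps$ whose coefficients are fixed functions of $Y$.

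The exterior derivative of $\omega=\sigma\bar\eps$ is
$d\sigma\wedge\bar\eps=d\omega-\sigma\,d\bar\eps$. It gives the
$\eps$-component of $d\sigma$ as a function of $Y$. If $\sigma\neq0$, the
$\eps$-component of $d(\sigma\bar\sigma+R)=0$ then gives that of
$d\bar\sigma$, so that $d\sigma$ is known. If $\sigma\equiv0$ it is known
trivially. The same holds for $\tilde\sigma$. In each of the four cases the
solution is thus an integral surface of a fixed two-dimensional distribution,
and it is locally determined by the value of $Y$ at one point. Hence, on a
dense open subset, the solutions of (\ref{deg}) belong to families with
finitely many parameters.

We also show that for analytic $a$ no scalar equation of lower order can
replace (\ref{master}). Written for a graph in $M$, the condition $H=0$ is a
second order elliptic system for two functions of two variables. By the
Cauchy--Kovalevskaya theorem the $k$-jets of its solutions at a point form a
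manifold of dimension $2(2k+1)$.

On the other hand, take a scalar equation of order $n$ in two variables which
can be solved for one of its derivatives of order $n$. The $l$-jets of its
solutions, including the base point, depend on at most $n(l+1)+2$ parameters.
Suppose that the fluid solutions are reconstructed from it with $r$
differentiations and $q$ constants of integration. By this we mean that for
every $k$ their $k$-jets are smooth functions of its $(k+r)$-jets and of $q$
numbers. If $n\le3$, then
\[
n(k+r+1)+2+q<4k+2
\]
for large $k$, and the $k$-jets so obtained form a set of measure zero. Thus
$n\geq4$ is necessary.

\section{Explicit Form of the Lagrangian}

For analytic $a$ the Lagrangian can be computed without integrating
(\ref{ode}). We have the convergent expansion $J=\sum_nJ_n(F-1)^n/n!$. By
(\ref{pull}), $\frac12J_n\,dx\wedge dy$ is the restriction of $\Lie^n\Omega$
to the initial surface (\ref{init}). Each $J_n$ is therefore found by
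differentiation, and is a polynomial in $w_i$, $w_{ij}$, $e^{-w}$, $x^{\pm1}$
and the derivatives of $a$ at $x$. The first three are
\[
J_0=x^{-2},\qquad J_1=x^{-2}-\nabla^2w,\qquad
J_2=2x^{-2}\big(s^2-a(x)e^{-w}s-|\sigma|^2-R\big),
\]
where $s$ and $\sigma$ are given by (\ref{atone}), and $R$ is (\ref{R})
evaluated on (\ref{init}). The analytic implicit function theorem gives
\begin{equation}
\cF=1-\frac{J_1}{J_2}-\frac{J_3J_1^2}{2J_2^3}-\cdots,\qquad
L=J_0-\frac{J_1^2}{2J_2}-\frac{J_3J_1^3}{6J_2^3}-\cdots .
\end{equation}
These series in $J_1$ converge near $\cU_0$.

When $\mu+3p=0$ the function $a$ is constant and (\ref{ode}) can be
integrated. In this case $E$ moves along a geodesic of the hyperbolic metric
$|dE|^2/T^2$. Let $\ell$ be the arc length, and put $\tau=\ln F$,
$\beta=d\ell/d\tau$ and $\chi=\kappa F$. Then (\ref{ode}) gives
\[
\frac{d\beta}{d\tau}=-\chi\beta,\qquad
\frac{d\chi}{d\tau}=\chi\,\big(2-\chi+\tfrac12\beta^2\big),
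\]
so that $C=(\chi-2+\frac12\beta^2)/\beta$ is constant along the curve.

By (\ref{init}) the initial velocity is minus the hyperbolic gradient of $w$.
Let $b$ be the length of this gradient, and assume $b\neq0$. Then
\[
C=\frac{ae^{-w}-2+\frac12b^2}{b},\qquad
\frac{d\beta}{d\ell}=\tfrac12\beta^2-C\beta-2 .
\]
This Riccati equation is solved by
\begin{equation}
\beta=-\frac{2u'}{u},\qquad
\tau(\ell,b,w)=-\frac{C\ell}{2}-\frac12\ln\Big(-\frac{2u'}{b}\Big),
\end{equation}
where $u(\ell)$ is the combination of two exponentials for which
$u''+Cu'-u=0$, $u(0)=1$ and $u'(0)=-b/2$.

Let $e_1$, $e_2$ be an orthonormal frame with $e_1$ along the gradient of $w$,
transported parallel along the geodesic. Let $h_{ij}$ be the components of the
hyperbolic Hessian of $w$ in this frame. Displacing the initial point by $e_j$
at fixed $\ell$ produces the Jacobi field
\[
\delta_{j1}e_1+\big(\delta_{j2}\cosh\ell-b^{-1}h_{j2}\sinh\ell\big)e_2 .
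\]
Keeping $F$ fixed instead of $\ell$ adds
$\beta\,(\tau_bh_{1j}+b\,\tau_w\delta_{j1})\,e_1$. Taking the determinant we
obtain
\begin{equation}
J=\frac{e^\tau}{x^2}\Big\{(1+\beta b\,\tau_w+\beta\tau_bh_{11})
 \Big(\cosh\ell-h_{22}\frac{\sinh\ell}{b}\Big)
 +\beta\tau_bh_{12}^2\,\frac{\sinh\ell}{b}\Big\}.
\end{equation}
The Lagrangian $L$ is the stationary value of this elementary function with
respect to $\ell$. In the vacuum case $\beta=b$ and $\tau=\ell/b$.

\end{document}
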